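\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The metric generated by descents and inverse descents]
{The metric generated by descents and inverse descents: diameter, typical distance and large deviations}
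\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Diaconis came to the sum of the numbers of descents and inverse descents while looking for a distance between permutations of size $n$. As this sum violates the triangle inequality, they turned to the shortest-path metric that it generates. They conjectured that for almost all pairs the direct edge, whose weight is about $n$, is a shortest path. We disprove this conjecture and find the true asymptotics: the diameter and the distance between two random permutations are both equivalent to $\sqrt{n}\log_2 n$. We also show that $\sqrt n$ is the order of the number of descents at which the direct edge stops being asymptotically optimal, we compute the growth of balls, and we prove a large deviation principle at speed $n\log n$. The lower bounds are obtained by counting. The matching upper bounds rest on a random routing scheme.
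\end{abstract}

\maketitle

\section{Introduction}
\label{S-I}

Write $[n]=\{1,\ldots,n\}$ and let $\cS_n$ be the group of permutations of $[n]$. The number of descents of $\pi\in\cS_n$, its number of inverse descents and their sum are
\begin{equation*}
D(\pi)=\sum_{k=1}^{n-1}\rI_{\{\pi(k)>\pi(k+1)\}},\qquad D'(\pi)=D(\pi^{-1}),\qquad T(\pi)=D(\pi)+D'(\pi).
\end{equation*}
For a permutation $\pi_n$ with the uniform law on $\cS_n$, these statistics are by now well understood. Vatutin \cite{Vatutin} proved that $D(\pi_n)$ and $D'(\pi_n)$ are jointly asymptotically normal. Chatterjee and Diaconis \cite{CD} recovered this by a variant of Stein's method and obtained in particular
\begin{equation}
\label{CLT}
\sqrt{n}\Bigl(\frac{T(\pi_n)}{n}-1\Bigr)\overset{\mathcal{L}}{\longrightarrow}\cN\Bigl(0,\frac16\Bigr).
\end{equation}
Their method was carried over to other reflection groups in \cite{Rottger}. Bercu, Bonnefont, Fredes and Richou \cite{BBFR} then established a large deviation principle (LDP) for the pair $(D(\pi_n),D'(\pi_n))/n$, together with its sharp version. They found that the dependence between the two coordinates only shows in a constant factor.

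Much less is known about the problem for which $T$ was introduced. As explained in Section 2 of \cite{CD}, the aim was to compare two rankings $\pi$ and $\sigma$ by a metric built from descents. The quantity $T(\pi\sigma^{-1})$ is symmetric and right-invariant, but Graham observed that it fails the triangle inequality. Chatterjee and Diaconis therefore gave the weight $T(\pi\sigma^{-1})$ to the edge between $\pi$ and $\sigma$ in the complete graph on $\cS_n$, and they took the shortest-path distance. This distance equals $\|\pi\sigma^{-1}\|$, where
\begin{equation}
\label{DEFNORM}
\|\pi\|=\min\bigl\{T(\sigma_1)+\cdots+T(\sigma_j)\ :\ j\geq0,\ \pi=\sigma_1\cdots\sigma_j\bigr\}.
\end{equation}
On the basis of experiments, they wrote: ``We believe that for almost all pairs the graph distance equals the edge weight.'' In other words,
\begin{equation}
\label{CONJ}
\lim_{n\to\infty}\dP\bigl(\|\pi_n\|=T(\pi_n)\bigr)=1.
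\end{equation}
If this were true, the limit theorems of \cite{CD} would describe the metric itself, and two random permutations would be at distance about $n$. We are not aware of any later result on \eqref{CONJ}, or of any asymptotic estimate of $\|\pi_n\|$.

We show that \eqref{CONJ} is false and we find what replaces it:
\begin{equation}
\label{MAIN}
\lim_{n\to\infty}\frac{\|\pi_n\|}{\sqrt n\log_2 n}=1\quad\text{a.s.}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\max_{\pi\in\cS_n}\|\pi\|}{\sqrt n\log_2 n}=1.
\end{equation}
The pair $(D,D')$ does control the metric, but through the logarithm of a product rather than through a sum. Indeed, as $D(\pi)D'(\pi)/n\to\infty$,
\begin{equation*}
\|\pi\|\leq(1+o(1))\sqrt n\,\log_2\Bigl(\frac{D(\pi)D'(\pi)}{n}\Bigr),
\end{equation*}
and the constant is optimal. Shortest paths can thus be built, up to lower order terms, from steps with about $\sqrt n$ descents and $\sqrt n$ inverse descents. Such steps lie far beyond the deviations studied in \cite{BBFR}.

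Computing \eqref{DEFNORM} is a weighted sorting problem. Other such problems are studied in \cite{FM,Kozma}, and unweighted sorting by a hereditary class of moves is studied in \cite{JOP}. These works concern different moves and costs. In \eqref{MAIN} the counting bound is attained with its exact constant, as in Lupanov's theorem on circuits \cite{Lupanov} and Waksman's permutation network \cite{Waksman}. Our construction borrows several classical ideas: radix sorting \cite{Knuth}, permutations of index digits \cite{Fraser}, the butterfly wiring \cite{Leighton}, the principle behind the soft covering and leftover hash lemmas \cite{Wyner,ILL}, and coordinate-by-coordinate coupling \cite{Marton}. Everything that we need from them is proved below.

In Section \ref{S-MS} we describe the metric in terms of decks of cards, which is already enough to refute \eqref{CONJ}. Section \ref{S-RA} presents the routing scheme that yields the sharp constant. Our theorems on $\|\pi\|$ are stated in Section \ref{S-MR}, and Section \ref{S-C} lists some open questions. Sections \ref{S-PMR} to \ref{S-PRA} contain the proofs. Throughout, $\log$ is the natural logarithm, and $C$ is an absolute constant whose value may change from line to line.

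\section{The metric space}
\label{S-MS}

A \emph{deck} is a finite word whose letters, called cards, are distinct. Given two decks $u$ and $v$ made of the same $n$ cards, define $\pi\in\cS_n$ by $u_i=v_{\pi(i)}$, and set
$$T(u,v)=T(\pi),\qquad d(u,v)=\|\pi\|.$$
Then $D(\pi)$ counts the pairs of neighbours in $u$ that appear in the opposite order in $v$, and $D'(\pi)$ does the same with $u$ and $v$ exchanged. The distance $d(u,v)$ is the least total weight of a chain of decks leading from $u$ to $v$. It does not increase when the same word is appended to both decks. A \emph{packet} is a word of cards, possibly empty, that is moved in one piece.

\begin{lem}
\label{L-PACKET}
Neither $T(u,v)$ nor $d(u,v)$ increases when each card is replaced, in both decks, by a packet of new cards. In particular, they do not increase when cards are deleted, and any permutation of $V$ packets has weight at most $2V$.
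\end{lem}

An \emph{array} is a family of disjoint packets $P(i,j,\ldots)$ indexed by a product of finite ordered sets. Its \emph{volume} is the number of packets, the empty ones included. We write $\la i,j,\ldots\ra$ for the deck obtained by concatenating the packets in the lexicographic order of the indices, taken as they are listed. With two indices, $\la i,j\ra$ reads the array by rows and $\la j,i\ra$ reads it by columns. We may split an index into digits, merge adjacent indices, and enlarge the range of an index by adding empty packets.

The next lemma is the classical correspondence behind the generating function of $(D,D')$, see \cite{CRS,Petersen}.

\begin{lem}
\label{L-TRANS}
The permutation $\pi$ associated with $u$ and $v$ satisfies $D(\pi)<k$ and $D'(\pi)<l$ if and only if $u=\la i,j\ra$ and $v=\la j,i\ra$ for some array indexed by $[k]\times[l]$. In particular, transposing a $k\times l$ array has weight at most $k+l-2$.
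\end{lem}

In a single step, only nearly square arrays of volume $V$ are guaranteed a weight of order $\sqrt V$. With a few steps, the shape no longer matters.

\begin{prop}
\label{P-INDEX}
For an array of volume $V$ with at most three indices, any two orderings of the indices give decks at distance at most $72\sqrt V$.
\end{prop}

The same bound holds when further indices follow and stay in place, since they can be absorbed into the packets. They do not count in $V$.

Let $\lambda$ assign to each card a label in $[K]$. The \emph{stable sort} $\Sort_\lambda u$ lists the cards with label $1$ in the order of $u$, then those with label $2$, and so on. A stable sort can be performed by sorting stably on each digit of the label in turn, starting from the least significant one.

\begin{prop}
\label{P-CRUDE}
If $u$ is a concatenation of $V$ packets, on each of which $\lambda$ is constant, then
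\begin{equation*}
d(u,\Sort_\lambda u)\leq 6\lceil\sqrt V\,\rceil\lceil\log_2K\rceil.
\end{equation*}
\end{prop}

\begin{proof}
All the statements of this section are proved in Section \ref{S-PMS}.
\end{proof}

Labelling each card by its final position gives $\|\pi\|\leq6\lceil\sqrt n\,\rceil\lceil\log_2n\rceil$ for all $\pi\in\cS_n$. In view of \eqref{CLT}, this contradicts \eqref{CONJ}.

\section{Our routing approach}
\label{S-RA}

Proposition \ref{P-CRUDE} pays $6\sqrt n$ for each bit of the labels, and we want to pay only $\sqrt n$. A $\sqrt n\times\sqrt n$ transposition has weight about $2\sqrt n$, and there are about $4^n$ ways of distributing $n$ cards among its packets. It therefore offers two bits per card, and almost none of this freedom may be wasted. The following network is designed for that purpose.

Fix positive integers $m$ and $L$, and set $N=L^{m+1}$. A \emph{block} consists of $N$ consecutive cards, which we identify with the elements $x=(x_m,\ldots,x_1,x_0)$ of $[L]^{m+1}$ in lexicographic order. Suppose that each card $x$ in a subset $G$ of the block is given an \emph{exit} $y(x)=(y_1(x),\ldots,y_m(x))\in[L]^m$. For $0\leq t\leq m$, the \emph{bin} of $x$ at level $t$ is
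\begin{equation*}
b_t(x)=\bigl(x_m,\ldots,x_{t+1},y_1(x),\ldots,y_t(x)\bigr)\in[L]^m.
\end{equation*}
Each bin at level $0$ consists of at most $L$ consecutive cards, and the bins at level $m$ are the exits. We call $y$ a \emph{routing} of $G$ if, for all $t\in[m]$ and $x,x'\in G$,
\begin{equation}
\label{ROUTING}
x<x'\ \text{ and }\ b_{t-1}(x)=b_{t-1}(x')\quad\Longrightarrow\quad y_t(x)\leq y_t(x').
\end{equation}
The restriction of a routing to a smaller set is again a routing. Our first observation is that all the blocks of a deck can be routed together, at the price of essentially one square transposition per level.

\begin{prop}
\label{P-COST}
Cut a deck of $n=qN$ cards into $q$ blocks, and choose in each block a subset and a routing of this subset. Let $u$ list the chosen cards in their original order. Let $v$ list them by block, then by exit, then in their original order. Then
\begin{equation*}
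d(u,v)\leq m\Bigl(2\sqrt n+2L+C\sqrt{n/L}\Bigr).
\end{equation*}
\end{prop}

From now on, $m$ is larger than a suitable absolute constant $m_0$, and
\begin{equation}
\label{PARAM}
L=m^6,\qquad N=L^{m+1},\qquad \Delta=\bigl\lceil\sqrt{8m\log m}\,\bigr\rceil,\qquad M=4^{m-\Delta}.
\end{equation}
Let $w\in[M]^N$ be a labelling of a block. Its \emph{defect} $\delta(w)$ is the least number of cards that must be discarded so that the remaining ones have a routing in which any two cards with the same exit have the same label. The key estimate says that $m$ levels can separate almost $4^m$ labels.

\begin{prop}
\label{P-DEFECT}
For every $w\in[M]^N$, if $g$ is a uniform random permutation of the block, then
\begin{equation*}
\dE\bigl[\delta(w\circ g)\bigr]\leq\frac{5N}{m^2}.
\end{equation*}
\end{prop}

These two propositions give an efficient sort, which is stable except inside the blocks.

\begin{prop}
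\label{P-ROUND}
Let $u$ be a deck of $n\geq N^2$ cards, cut into blocks of $N$ cards, the last of which may be shorter. For every labelling $\lambda$ with values in $[M]$, there is a deck $u'$, obtained from $u$ by permuting the cards inside each block, such that
\begin{equation*}
d(u,\Sort_\lambda u')\leq(2m+C)\sqrt n.
\end{equation*}
\end{prop}

Iteration then gives the sharp form of Proposition \ref{P-CRUDE}. The error is measured by the positive nondecreasing function
\begin{equation*}
\omega(x)=(\log x\,\log\log x)^{2/3}\quad\text{for }x\geq3,\qquad \omega(x)=\omega(3)\quad\text{for }x<3.
\end{equation*}

\begin{thm}
\label{T-SORT}
For every deck $u$ of $n$ cards and every labelling $\lambda$ with values in $[K]$,
\begin{equation*}
d(u,\Sort_\lambda u)\leq\sqrt n\,\bigl(\log_2K+C\omega(K)\bigr).
\end{equation*}
\end{thm}

\begin{proof}
See Section \ref{S-PRA} for the proofs of these four results.
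\end{proof}

\section{Main results}
\label{S-MR}

We begin with the diameter and the typical distance.

\begin{thm}
\label{T-DIAM}
For all $n\geq1$,
\begin{equation}
\label{UPPER}
\max_{\pi\in\cS_n}\|\pi\|\leq\sqrt n\,\bigl(\log_2n+C\omega(n)\bigr),
\end{equation}
and for $n$ large enough,
\begin{equation}
\label{LOWER}
\dP\bigl(\|\pi_n\|\leq\sqrt n\,(\log_2n-2)\bigr)\leq2^{-n/2}.
\end{equation}
Consequently, \eqref{MAIN} holds, however the uniform permutations $\pi_n$ are coupled.
\end{thm}

The bound \eqref{UPPER} is a special case of an inequality between the metric and the pair $(D,D')$.

\begin{thm}
\label{T-POINT}
For all $\pi\in\cS_n$,
\begin{equation*}
\|\pi\|\leq\sqrt n\,\bigl(\log_2K+C\omega(K)\bigr)
\qquad\text{where}\qquad
K=\Bigl\lceil\frac{(D(\pi)+1)(D'(\pi)+1)}{n}\Bigr\rceil.
\end{equation*}
\end{thm}

It follows that the conjectured equality is extremely rare.

\begin{cor}
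\label{C-CONJ}
There are absolute constants $C_1$ and $C_2$ such that $\|\pi\|<T(\pi)$ whenever $\pi\in\cS_n$ and $T(\pi)>C_1\sqrt n$, and such that for all $n\geq1$,
\begin{equation*}
\dP\bigl(\|\pi_n\|=T(\pi_n)\bigr)\leq\frac{C_2^{\,n}}{n!}.
\end{equation*}
\end{cor}

\begin{rem}
One has $\sqrt n\log_2n\geq n$ for $4\leq n\leq16$. It is thus not surprising that small cases suggest \eqref{CONJ}.
\end{rem}

Our next result shows that the scale $\sqrt n$ in Corollary \ref{C-CONJ} is the right one. Below this scale the intuition of Chatterjee and Diaconis is asymptotically correct, and above it Theorem \ref{T-POINT} is sharp. Let
\begin{equation*}
\cE_{n,k}=\bigl\{\pi\in\cS_n:\ D(\pi)<k,\ D'(\pi)<k\bigr\}.
\end{equation*}

\begin{thm}
\label{T-THRESH}
Let $k=k_n\leq n$ tend to infinity, and let $\sigma_n$ be uniform on $\cE_{n,k}$. If $k\leq\sqrt n$, then in probability
\begin{equation}
\label{BELOW}
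\frac{\|\sigma_n\|}{2k}\longrightarrow1\qquad\text{and}\qquad\frac{\|\sigma_n\|}{T(\sigma_n)}\longrightarrow1.
\end{equation}
If $k/\sqrt n\to\infty$, then in probability
\begin{equation}
\label{ABOVE}
\frac{\|\sigma_n\|}{\sqrt n\log_2(k^2/n)}\longrightarrow1\qquad\text{and}\qquad\frac{\|\sigma_n\|}{T(\sigma_n)}\longrightarrow0.
\end{equation}
\end{thm}

We finally describe the balls $\cB_n(r)=\{\pi\in\cS_n:\|\pi\|\leq r\}$ and the large deviations of the distance.

\begin{thm}
\label{T-LDP}
If $r_n/\sqrt n\to\infty$ and $r_n\leq\sqrt n\log_2n$, then
\begin{equation}
\label{GROWTH}
\lim_{n\to\infty}\frac{\log_2\Card\,\cB_n(r_n)}{r_n\sqrt n}=1.
\end{equation}
Moreover, the sequence $X_n=\|\pi_n\|/(\sqrt n\log_2n)$ satisfies an LDP with speed $n\log n$ and good rate function
\begin{equation*}
J(x)=\begin{cases}1-x&\text{if }0\leq x\leq1,\\+\infty&\text{otherwise.}\end{cases}
\end{equation*}
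\end{thm}

\section{Conclusion}
\label{S-C}

The first-order behavior of the metric of \cite{CD} is now known, and several finer questions arise. Theorem \ref{T-DIAM} only places the second-order term of $\|\pi_n\|$ between $-2\sqrt n$ and $C\sqrt n\,\omega(n)$, and we do not know whether it is $O(\sqrt n)$. Theorem \ref{T-THRESH} leaves out the window $k\sim\rho\sqrt n$ with $\rho>1$ fixed, inside which the direct edge ceases to be asymptotically optimal. Our lower bounds come from counting, so they provide no explicit sequence of permutations with $\|\pi\|/\sqrt n\to\infty$. Lastly, the definition \eqref{DEFNORM} makes sense in every finite Coxeter group, and one may ask for the analogue of \eqref{MAIN} in types $B$ and $D$.

\section{Proofs of the main results}
\label{S-PMR}

\subsection{Some preliminary results}

Let $\cM_n(k,l)$ be the set of $k\times l$ matrices with nonnegative integer entries adding up to $n$. For $A\in\cM_n(k,l)$, let $\pi_A\in\cS_n$ be the permutation that transposes an array whose packet sizes are the entries of $A$. By Lemma \ref{L-TRANS}, the map $A\mapsto\pi_A$ has image $\{D<k,\ D'<l\}$. Hence
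\begin{equation}
\label{COUNT}
\Card\{\pi\in\cS_n:D(\pi)<k,\ D'(\pi)<l\}\leq\Card\,\cM_n(k,l)=\binom{kl+n-1}{n}.
\end{equation}
The matrix $A$ is determined by $\pi_A$ together with its row sums and column sums, since these tell in which row and in which column each card lies.

\begin{lem}
\label{L-SIZE}
For $1\leq k\leq n$, we have $\Card\,\cE_{n,k}\geq(k^2/(16n))^n$.
\end{lem}

\begin{proof}
There are $\binom{k+n-1}{n}\leq4^n$ possible vectors of row sums, and as many vectors of column sums. Each permutation thus comes from at most $16^n$ matrices. Moreover, $\binom{k^2+n-1}{n}\geq k^{2n}/n!\geq(k^2/n)^n$.
\end{proof}

The constant in \eqref{MAIN} comes from the following known entropy inequality, see \cite{Topsoe}. We include its short proof.

\begin{lem}
\label{L-BINOM}
For all positive integers $a$ and $n$, we have $\log_2\binom{a+n}{n}\leq2\sqrt{an}$.
\end{lem}

\begin{proof}
Let $H(p)=-p\log p-(1-p)\log(1-p)$. Since $\log\binom{a+n}{n}\leq(a+n)H(a/(a+n))$, it is enough by symmetry to show that
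$$f(p)=2\log2\,\sqrt{p(1-p)}-H(p)$$
is nonnegative on $[0,1/2]$. With $z=p(1-p)$, we have $f''(p)=z^{-3/2}(\sqrt z-\frac12\log2)$. So $f$ is concave on an interval $[0,p_0]$ and convex on $[p_0,1/2]$. As $f(1/2)=f'(1/2)=0$, we get $f\geq0$ on $[p_0,1/2]$. As $f(0)=0$, concavity gives $f\geq0$ on $[0,p_0]$.
\end{proof}

\begin{lem}
\label{L-BALL}
Let $\beta_n=\sqrt n+2\log_2(n+1)+2$. For all $r\geq0$, we have $\Card\,\cB_n(r)\leq2^{1+\beta_nr}$.
\end{lem}

\begin{proof}
A permutation other than the identity has $T\geq2$. Fix $t\geq2$ and $k,l\geq2$ with $k+l-2=t$. Set $a=kl-1\leq t(t/4+1)$ and $\ell=\log_2(n+1)$. We claim that
\begin{equation}
\label{STEPCOUNT}
\log_2\binom{a+n}{n}\leq t(\sqrt n+2\ell).
\end{equation}
If $(t/4+1)\ell\leq\sqrt n$, this follows from $\binom{a+n}{n}\leq(n+1)^a$. Otherwise $2\sqrt n\leq(t/2+2)\ell\leq2t\ell$, and Lemma \ref{L-BINOM} bounds the left-hand side of \eqref{STEPCOUNT} by $(t+2)\sqrt n\leq t\sqrt n+2t\ell$.

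By \eqref{COUNT} and \eqref{STEPCOUNT}, at most $(t+1)2^{t(\sqrt n+2\ell)}$ permutations have $T=t$. Therefore
\begin{equation*}
\sum_{\sigma\neq\id}2^{-\beta_nT(\sigma)}\leq\sum_{t\geq2}(t+1)4^{-t}=\frac5{18}.
\end{equation*}
Summing over all finite sequences of permutations other than the identity, we obtain
$$\sum_{\pi\in\cS_n}2^{-\beta_n\|\pi\|}\leq\sum_{j\geq0}\Bigl(\frac5{18}\Bigr)^j\leq2,$$
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T-POINT}}

Let $k=D(\pi)+1$ and $l=D'(\pi)+1$. Then $k,l\leq n$, so that $K=\lceil kl/n\rceil\leq l$. By Lemma \ref{L-TRANS}, $\|\pi\|$ is the distance between $\la i,j\ra$ and $\la j,i\ra$ for some $k\times l$ array containing $n$ cards. After adding empty columns, split $j$ as $(j_1,j_0)\in[\lceil l/K\rceil]\times[K]$, and follow the chain
\begin{equation*}
\la i,j_1,j_0\ra\longrightarrow\la j_1,i,j_0\ra\longrightarrow\la j_0,j_1,i\ra\longrightarrow\la j_1,j_0,i\ra.
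\end{equation*}
The first arrow exchanges the indices of an array of volume $k\lceil l/K\rceil\leq2n$. The third one does the same for an array of volume $K\lceil l/K\rceil\leq2n$. Each costs at most $72\sqrt{2n}$ by Proposition \ref{P-INDEX}. The second arrow is the stable sort of the $n$ cards by the label $j_0\in[K]$, to which Theorem \ref{T-SORT} applies. \qed

\subsection{Proof of Theorem \ref{T-DIAM}}

Since $K\leq n$ in Theorem \ref{T-POINT}, we have \eqref{UPPER}. For $r=\sqrt n(\log_2n-2)$, Lemma \ref{L-BALL} and the inequality $n!\geq(n/e)^n$ give
\begin{equation*}
\log_2\dP(\|\pi_n\|\leq r)\leq-(2-\log_2e)\,n+O(\sqrt n\log^2n).
\end{equation*}
As $2-\log_2e>1/2$, this proves \eqref{LOWER}. Finally $\omega(n)=o(\log n)$, so \eqref{MAIN} follows from the Borel--Cantelli lemma. \qed

\subsection{Proof of Corollary \ref{C-CONJ}}

Let $\tau=T(\pi)/\sqrt n$. In Theorem \ref{T-POINT} we have $K\leq1+(\tau+2)^2/4$, whence
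\begin{equation}
\label{RATIO}
\|\pi\|\leq C\sqrt n\,\log(2+\tau).
\end{equation}
This is smaller than $T(\pi)=\tau\sqrt n$ as soon as $\tau$ exceeds some constant $C_1$. The permutations with $\|\pi\|=T(\pi)$ thus belong to $\cE_{n,k}$ for $k=\lfloor C_1\sqrt n\rfloor+1$. By \eqref{COUNT}, there are at most $2^{k^2+n}\leq C_2^{\,n}$ of them. \qed

\subsection{Proof of Theorem \ref{T-THRESH}}

Assume first that $k/\sqrt n\to\infty$, and set $\Lambda=\log_2(k^2/n)$, which tends to infinity. By Theorem \ref{T-POINT}, $\|\sigma_n\|\leq(1+o(1))\sqrt n\Lambda$. By Lemmas \ref{L-SIZE} and \ref{L-BALL}, for $0<\varepsilon<1$,
\begin{equation*}
\log_2\dP\bigl(\|\sigma_n\|\leq(1-\varepsilon)\sqrt n\Lambda\bigr)\leq1+(1-\varepsilon)\beta_n\sqrt n\Lambda-n(\Lambda-4),
\end{equation*}
which tends to $-\infty$. This is the first limit in \eqref{ABOVE}. It implies that $T(\sigma_n)/\sqrt n\to\infty$ in probability, because $T(\sigma_n)\geq\|\sigma_n\|$. The second limit then follows from \eqref{RATIO}.

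Assume now that $n\geq k^2$. Since $\|\sigma_n\|\leq T(\sigma_n)\leq2k$, it is enough to show that $\dP(\|\sigma_n\|\leq r)\to0$ for $r=(2-\varepsilon)k$. Let $A_n$ be uniform on $\cM_n(k,k)$, and let $h=\lfloor k/2\rfloor$. The probability that $h$ given entries of $A_n$ all vanish is
\begin{equation*}
\prod_{i=1}^h\frac{k^2-i}{k^2-i+n}\leq2^{-h}.
\end{equation*}
Split each row and each column after its first $h$ entries. Call a matrix \emph{full} if none of these $4k$ halves is identically zero. Then $A_n$ is full with probability at least $1-\varepsilon_k$, where $\varepsilon_k=4k2^{-h}$ tends to zero.

In a full matrix $A$, the last card of each row lies in a later column than the first card of the next row. So each of the $k-1$ boundaries between rows is a descent of $\pi_A$. Likewise, each boundary between columns is an inverse descent. Hence $D(\pi_A)=D'(\pi_A)=k-1$, the row and column sums of $A$ can be read from $\pi_A$, and $A\mapsto\pi_A$ is injective on full matrices. In particular $\Card\,\cE_{n,k}\geq(1-\varepsilon_k)\Card\,\cM_n(k,k)$. As every element of $\cE_{n,k}$ comes from at least one matrix, we get for large $k$
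\begin{equation}
\label{COMPARE}
\dP(\|\sigma_n\|\leq r)\leq\frac{1}{1-\varepsilon_k}\,\dP(\|\pi_{A_n}\|\leq r).
\end{equation}

Delete from $A_n$ one of its $n$ cards, chosen uniformly. A given $B\in\cM_{n-1}(k,k)$ is obtained with a probability proportional to $\sum_{i,j}(B_{ij}+1)=n-1+k^2$, so the result is uniform on $\cM_{n-1}(k,k)$. We repeat this until $k^2$ cards are left. By Lemma \ref{L-PACKET}, the distance does not increase along the way. Using the injectivity on full matrices for $n=k^2$, and then Lemma \ref{L-BALL}, we find that
\begin{equation*}
\dP(\|\pi_{A_n}\|\leq r)\leq\dP(\|\pi_{A_{k^2}}\|\leq r)\leq\varepsilon_k+2^{1+\beta_{k^2}r}\binom{2k^2-1}{k^2}^{-1}.
\end{equation*}
The binomial coefficient is at least $4^{k^2}/(4k^2)$, while $\beta_{k^2}r=(2-\varepsilon+o(1))k^2$. The right-hand side thus tends to zero, and \eqref{COMPARE} gives \eqref{BELOW}. \qed

\subsection{Proof of Theorem \ref{T-LDP}}

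The upper bound in \eqref{GROWTH} is Lemma \ref{L-BALL}. For the lower bound, fix $0<\varepsilon<1$, and let
$$\Lambda=(1-\varepsilon)\frac{r_n}{\sqrt n},\qquad k=\bigl\lceil\sqrt n\,2^{\Lambda/2}\bigr\rceil\leq n.$$
For $n$ large enough, Theorem \ref{T-POINT} gives $\cE_{n,k}\subset\cB_n(r_n)$. By Lemma \ref{L-SIZE}, $\log_2\Card\,\cB_n(r_n)\geq n(\Lambda-4)$. Since $\Lambda\to\infty$ and $\varepsilon$ is arbitrary, \eqref{GROWTH} follows.

By \eqref{GROWTH} and Stirling's formula,
\begin{equation}
\label{TAIL}
\lim_{n\to\infty}\frac{1}{n\log n}\log\dP(X_n\leq x)=-(1-x)
\end{equation}
for $0<x\leq1$, and this also holds for $x=0$ because $\dP(X_n=0)=1/n!$. By \eqref{UPPER}, $0\leq X_n\leq1+o(1)$ uniformly. Together with \eqref{TAIL}, this gives the upper bound for closed sets. As the limit in \eqref{TAIL} is strictly increasing in $x$, it is also the limit for $\dP(x'<X_n\leq x)$ whenever $0\leq x'<x\leq1$. Since $J$ is continuous on $[0,1]$, this gives the lower bound for open sets. \qed

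\section{Proofs of the results on the metric space}
\label{S-PMS}

\begin{proof}[Proof of Lemma \ref{L-PACKET}]
It suffices to treat $T$, since the substitution can be made in every deck of a chain. Replacing a card by a nonempty packet only creates neighbours that are in the same order in both decks, so $T$ is unchanged. Deleting a card $b$ whose neighbours in $u$ are $a$ and $c$ replaces the pairs $ab$ and $bc$ by $ac$. If $v$ reverses $ac$, then it reverses $ab$ or $bc$. Deleting the first or last card of $u$ creates no new pair. Hence $D$ does not increase, and by symmetry neither does $D'$. The last claim follows from $T\leq2(V-1)$ on $\cS_V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-TRANS}]
The deck $\la i,j\ra$ is the concatenation of $k$ rows, each of which is a subsequence of $\la j,i\ra$. So descents can only occur at the $k-1$ boundaries between rows. The same argument applies to columns.

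Conversely, suppose that $D(\pi)<k$ and $D'(\pi)<l$. Cut $u$ into $k$ consecutive pieces, possibly empty, each of which is a subsequence of $v$. Cut $v$ into $l$ pieces in the same way. The cards common to the $i$th piece of $u$ and the $j$th piece of $v$ are in the same order in both decks, and they define $P(i,j)$. Being a subsequence of $v$, the $i$th piece of $u$ equals $P(i,1)\cdots P(i,l)$. Similarly, the $j$th piece of $v$ equals $P(1,j)\cdots P(k,j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-INDEX}]
Enlarge the ranges to powers of two, so that the volume becomes $4^\nu\leq16V$ for some integer $\nu$. Split each index into binary digits. It is enough to show that any reordering of these $2\nu$ digits costs at most $18\cdot2^\nu$.

Call the first $\nu$ digits the front and the others the back. By Lemmas \ref{L-PACKET} and \ref{L-TRANS}, each of the following moves has weight at most $2\cdot2^\nu$.
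\begin{itemize}
\item[(a)] Reorder the front in any way. This is a permutation of $2^\nu$ packets.
\item[(b)] Pass from $\la x,y,z\ra$ to $\la y,x,z\ra$, where $x$ is the front and $y$ consists of the first $e$ digits of the back, $0\leq e\leq\nu$. This transposes a $2^\nu\times2^e$ array.
\end{itemize}
For $e=\nu$, move (b) exchanges the front and the back. So three moves reorder the back, and four moves reorder both halves. Suppose that the target order requires $e$ digits to pass from the back to the front, and thus $e$ digits to pass the other way. With four moves, place the former at the beginning of the back and the latter at the end of the front. One move (b) then sends every digit to its correct half, and four more moves complete the reordering. We have used nine moves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-CRUDE}]
By Lemma \ref{L-PACKET}, we may assume that the packets are single cards. Sorting on one binary digit at a time, we may also assume that $K=2$. Let $k=\lceil\sqrt V\,\rceil$ and index the positions in $u$ by $(i,j)\in[k]^2$. Let $P(i,j,e)$ be the card in position $(i,j)$ if this card exists and has label $e$, and let it be empty otherwise. Then
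\begin{equation*}
u=\la i,j,e\ra\longrightarrow\la j,e,i\ra\longrightarrow\la e,i,j\ra=\Sort_\lambda u.
\end{equation*}
Each arrow transposes a $k\times2k$ array, so it has weight at most $3k$.
\end{proof}

\section{Proofs of the routing results}
\label{S-PRA}

\begin{proof}[Proof of Proposition \ref{P-COST}]
For $0\leq t\leq m$, let $u^t$ list the chosen cards by block, then by bin at level $t$, then in their original order. Thus $u^0=u$ and $u^m=v$. Fix $t\in[m]$. To a chosen card $x$ in the block $s\in[q]$, attach the indices
\begin{equation*}
z'=(s,x_m,\ldots,x_{t+1}),\qquad i=x_t,\qquad z''=(y_1(x),\ldots,y_{t-1}(x)),\qquad j=y_t(x).
\end{equation*}
Let $P(z',i,z'',j)$ consist of the cards with these indices, in their original order.

A bin at level $t-1$ is given by $(z',i,z'')$, and by \eqref{ROUTING} the index $j$ is nondecreasing along it. A bin at level $t$ is given by $(z',z'',j)$. Its cards share $s,x_m,\ldots,x_{t+1}$, so the index $i=x_t$ is nondecreasing along it. Hence
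\begin{equation*}
u^{t-1}=\la z',i,z'',j\ra\qquad\text{and}\qquad u^t=\la z',z'',j,i\ra.
\end{equation*}
The merged index $(z',z'')$ takes $Q=qL^{m-1}=n/L^2$ values. Let $h=\lceil\sqrt Q\,\rceil$. After adding empty packets, split this index as $(z_1,z_2)\in[h]^2$, and follow the chain
\begin{equation*}
u^{t-1}\longrightarrow\la z_1,z_2,i,j\ra\longrightarrow\la z_1,i,z_2,j\ra\longrightarrow\la z_2,j,z_1,i\ra\longrightarrow\la z_1,z_2,j,i\ra=u^t.
\end{equation*}
The third arrow transposes an $hL\times hL$ array, so its weight is at most $2hL\leq2\sqrt n+2L$. Each of the other arrows leaves the last index in place and reorders three indices, whose total volume is at most $h^2L\leq4n/L$. By Proposition \ref{P-INDEX}, it costs at most $144\sqrt{n/L}$. It remains to sum over $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-DEFECT}]
Let $p$ be the empirical distribution of the labels of $w$. We first draw a random routing that ignores the labels. We then colour the exits at random and show that the colours received by the cards are close to an independent sample from $p$.

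\medskip\noindent
\emph{Step 1: a random routing.}
For each $t\in[m]$ and each bin $b$ at level $t-1$, take a sequence of \emph{gaps} $\gamma_{t,b}(1),\gamma_{t,b}(2),\ldots$ All the gaps are independent, with the geometric law $\dP(\gamma=k)=2^{-k-1}$ for $k\geq0$. This law has mean $1$ and variance $2$.

The cards are sent through the levels one at a time, in increasing order, each starting from its bin at level $0$. If $x$ is the $r$th card to enter the bin $b$ at level $t-1$, it reads the gap $\gamma_{t,b}(r)$ and computes
\begin{equation*}
y_t(x)=1+\gamma_{t,b}(1)+\cdots+\gamma_{t,b}(r).
\end{equation*}
If $y_t(x)\leq L$, the card moves on to the bin $b_t(x)$. Otherwise it is \emph{lost} and goes no further. Condition \eqref{ROUTING} holds by construction, so $y$ is a routing of the cards that are not lost.

Let $G_{t,b}(j)$ be the number of $r\geq1$ such that $1+\gamma_{t,b}(1)+\cdots+\gamma_{t,b}(r)=j$. View the gaps as the numbers of tails between successive heads in a sequence of fair coin tosses. The $G_{t,b}(j)$ are then the numbers of heads between successive tails. So they are also independent with the same geometric law.

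If $Z$ cards enter the bin $b$ at level $t-1$, then $(Z-Y)_+$ of them are lost there, where $Y=G_{t,b}(1)+\cdots+G_{t,b}(L)$. For $t=1$, we have $Z=L$. For $t\geq2$, let $j$ be the last coordinate of $b$. The bin $b$ is fed by $L$ distinct bins $b'$ at level $t-2$, and $b'$ sends it at most $G_{t-1,b'}(j)$ cards. In both cases $Z\leq Z^*$, where $Z^*$ is independent of $Y$, has mean $L$ and has variance at most $2L$. Therefore
$$\dE[(Z-Y)_+]\leq\dE[(Z^*-Y)^2]^{1/2}\leq2\sqrt L.$$
There are $mL^m$ pairs $(t,b)$, so that
\begin{equation}
\label{LOST}
\sum_x\dP(x\text{ is lost})\leq\frac{2mN}{\sqrt L}=\frac{2N}{m^2}.
\end{equation}

\medskip\noindent
\emph{Step 2: each card has many possible exits.}
Let $\cF_x$ be the $\sigma$-algebra generated by the trajectories of the cards preceding $x$ and by the gaps that they have read. Given $\cF_x$, the unread gaps are still independent and geometric. For $y\in[L]^m$, let $q_x(y)$ be the conditional probability, given $\cF_x$, that $x$ is not lost and has exit $y$.

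The pair $(x,y)$ determines the bins that $x$ must visit. Together with $\cF_x$, it determines the values $k_1,\ldots,k_m$ that the first unread gaps in these bins must take. Hence either $q_x(y)=0$ or
\begin{equation*}
q_x(y)=2^{-m-(k_1+\cdots+k_m)}.
\end{equation*}
Distinct exits with $q_x(y)>0$ correspond to distinct vectors $(k_1,\ldots,k_m)$, since the gaps read by $x$ determine its trajectory.

Call $y$ \emph{light} if $q_x(y)\leq2^{\Delta-2m}$. The total $q_x$-mass of the other exits is at most the probability that a sum of $m$ independent gaps is smaller than $m-\Delta$. This event forces at least $m$ heads among $2m-\Delta$ fair tosses. By Hoeffding's inequality \cite{Hoeffding}, its probability is at most $\exp(-\Delta^2/(4m))\leq m^{-2}$. So the total $q_x$-mass $\theta_x$ of the light exits satisfies
\begin{equation}
\label{LIGHT}
\dE[1-\theta_x]\leq\dP(x\text{ is lost})+m^{-2}.
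\end{equation}

\medskip\noindent
\emph{Step 3: colouring the exits.}
Give the exits independent colours $c(y)\in[M]$ with law $p$, independently of the gaps. Set $A_x=c(y(x))$ if $x$ is not lost, and $A_x=0$ otherwise. Let $\eta_x$ be the total variation distance between $p$ and the conditional law of $A_x$ given $\cF_x$ and $c$. For $a\in[M]$, the conditional probability that $A_x=a$ is at least
\begin{equation*}
\nu_x(a)=\sum_{y\text{ light}}q_x(y)\,\rI_{\{c(y)=a\}}.
\end{equation*}
Consequently,
\begin{equation*}
\eta_x\leq\sum_{a\in[M]}\bigl(p(a)-\nu_x(a)\bigr)_+\leq1-\theta_x+\sum_{a\in[M]}\bigl|\nu_x(a)-\theta_xp(a)\bigr|.
\end{equation*}
Given $\cF_x$, the colours are independent with law $p$. So $\nu_x(a)$ has conditional mean $\theta_xp(a)$, and its conditional variance is at most
$$p(a)\sum_{y\text{ light}}q_x(y)^2\leq p(a)\,2^{\Delta-2m}.$$
By the Cauchy--Schwarz inequality and \eqref{PARAM},
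\begin{equation*}
\dE\Bigl[\sum_{a\in[M]}\bigl|\nu_x(a)-\theta_xp(a)\bigr|\Bigr]\leq\sqrt{M2^{\Delta-2m}}=2^{-\Delta/2}\leq m^{-2},
\end{equation*}
the last inequality being valid for $m\geq m_0$. Combining this with \eqref{LOST} and \eqref{LIGHT}, we obtain
\begin{equation}
\label{TV}
\sum_x\dE[\eta_x]\leq\frac{4N}{m^2}.
\end{equation}

\medskip\noindent
\emph{Step 4: independent labels.}
Let $(U_x)$ be independent uniform variables, independent of the gaps and of $c$. Define $W_x\in[M]$ from $\cF_x$, $c$, $A_x$ and $U_x$ in such a way that, given $\cF_x$ and $c$, the pair $(A_x,W_x)$ is a maximal coupling of the conditional law of $A_x$ with $p$. Then $\dP(A_x\neq W_x)=\dE[\eta_x]$.

The variables $W_{x'}$ with $x'<x$ are determined by $\cF_x$, $c$ and $(U_{x'})_{x'<x}$. Given all of these, $W_x$ still has law $p$. Hence the word $W=(W_x)$ has independent letters with law $p$.

Discard the cards such that $A_x\neq W_x$. The remaining cards are not lost, so $y$ routes them, and the label $W_x$ of each one is the colour of its exit. By \eqref{TV},
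\begin{equation}
\label{IID}
\dE[\delta(W)]\leq\frac{4N}{m^2}.
\end{equation}

\medskip\noindent
\emph{Step 5: back to $w$.}
Given $W$, choose $W'$ uniformly among the rearrangements of $w$ that are closest to $W$ in Hamming distance. The law of $W'$ is invariant under permutations of the block, so it is the law of $w\circ g$. If $N_a$ denotes the number of letters $a$ in $W$, the Hamming distance between $W$ and $W'$ is $\frac12\sum_a|N_a-Np(a)|$. Its mean is at most
$$\sum_{a\in[M]}\sqrt{Np(a)}\leq\sqrt{MN}\leq\frac{N}{m^2}.$$
Changing one label changes the defect by at most one, since the card concerned may be discarded. The proposition now follows from \eqref{IID}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-ROUND}]
Note that $mL\leq N\leq\sqrt n$. We may complete the last block with fewer than $N$ new cards, and delete them at the end by Lemma \ref{L-PACKET}. This increases $\sqrt n$ by at most $1$, which only affects the constant $C$. So we assume that $n=qN$.

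Let $w_1,\ldots,w_q$ be the labellings of the blocks. By Proposition \ref{P-DEFECT} and linearity of expectation, there is a single permutation $g$ such that
\begin{equation*}
\sum_{s=1}^q\delta(w_s\circ g)\leq\frac{5n}{m^2}.
\end{equation*}
We proceed in five stages.

First, we rearrange every block according to $g$, so that its labelling becomes $w_s\circ g$. To do so, we pass from $\la s,x\ra$ to $\la x,s\ra$, permute the $N$ packets indexed by $x$, and transpose back. By Proposition \ref{P-INDEX}, this costs at most $144\sqrt n+2N\leq C\sqrt n$. In each block, we now choose a set of discarded cards and a routing of the others that achieve the defect.

Second, we move the discarded cards to the end of the deck by a stable sort with two labels. This costs at most $C\sqrt n$ by Proposition \ref{P-CRUDE}.

Third, we route the other cards while the discarded ones stay at the end. By Proposition \ref{P-COST}, this costs at most
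\begin{equation*}
2m\sqrt n+2mL+Cm\sqrt{n/L}\leq(2m+C)\sqrt n.
\end{equation*}

Fourth, let $u'$ be the deck that lists, for each block in turn, its routed cards and then its discarded cards, both in their current order. It is obtained from $u$ by permuting the cards inside each block. The current deck is a stable sort of $u'$ with two labels, so we reach $u'$ at cost at most $C\sqrt n$.

Fifth, observe that $\lambda$ is constant on the cards of a block that share an exit, and that these cards are consecutive in $u'$. Counting each discarded card as a packet, we see that $u'$ is a concatenation of at most $n/L+5n/m^2\leq6n/m^2$ packets with constant label. Since $\log_2M\leq2m$, Proposition \ref{P-CRUDE} gives
\begin{equation*}
d(u',\Sort_\lambda u')\leq12m\Bigl\lceil\frac{\sqrt{6n}}{m}\Bigr\rceil\leq C\sqrt n.
\end{equation*}
Adding the five costs proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-SORT}]
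After removing unused labels, we may assume that $K\leq n$. By Proposition \ref{P-CRUDE}, we may also assume that $\Lambda=\log_2K$ exceeds any given absolute constant. We use the parameters \eqref{PARAM} with
\begin{equation*}
m=\bigl\lceil\Lambda^{2/3}(\log\Lambda)^{-1/3}\bigr\rceil.
\end{equation*}
This choice ensures that
\begin{equation}
\label{SIZES}
\log N=6(m+1)\log m\leq C\omega(K)\qquad\text{and}\qquad\frac{\Lambda\Delta}{m}\leq C\omega(K).
\end{equation}
For $\Lambda$ large, we thus have $m\geq m_0$, $\Delta\leq m/2$ and $N^2\leq K\leq n$.

Let $h=\lceil\Lambda/(2m-2\Delta)\rceil$, so that $M^h\geq K$. Write the labels in base $M$ with digits $\lambda_1,\ldots,\lambda_h$, where $\lambda_1$ is the least significant one. Starting from $u_0=v_0=u$, define two sequences of decks by
\begin{equation*}
v_j=\Sort_{\lambda_j}v_{j-1}\qquad\text{and}\qquad u_j=\Sort_{\lambda_j}u'_{j-1},
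\end{equation*}
where $u'_{j-1}$ is the deck provided by Proposition \ref{P-ROUND} for $u_{j-1}$ and $\lambda_j$. Then $v_h=\Sort_\lambda u$, and by \eqref{SIZES},
\begin{equation}
\label{ROUNDS}
\frac{d(u,u_h)}{\sqrt n}\leq h(2m+C)\leq\Lambda\,\frac{2m+C}{2m-2\Delta}+2m+C\leq\Lambda+C\omega(K).
\end{equation}

It remains to compare $u_h$ with $v_h$. For two decks with the same cards, let $\iota$ be the maximum, over all cards $x$, of the number of cards whose order relative to $x$ differs in the two decks. The function $\iota$ satisfies the triangle inequality. It does not increase when the same stable sort is applied to both decks, because the sort makes them agree on pairs with different labels and leaves the other pairs unchanged. Moreover, $\iota(u'_{j-1},u_{j-1})\leq N$. By induction, $\iota(u_h,v_h)\leq R$ where $R=hN$. In particular, the positions of any card in $u_h$ and in $v_h$ differ by at most $R$.

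Let $\mu$ label each card by its position in $v_h$ modulo $2R+1$. Two cards with the same label are at least $2R+1$ places apart in $v_h$, so they appear in the same order in $u_h$. Hence $\Sort_\mu u_h=\Sort_\mu v_h$. Applying Proposition \ref{P-CRUDE} twice, and then \eqref{SIZES} together with $h\leq\Lambda$, we get
\begin{equation*}
d(u_h,v_h)\leq12\lceil\sqrt n\,\rceil\lceil\log_2(2hN+1)\rceil\leq C\sqrt n\,\omega(K).
\end{equation*}
Together with \eqref{ROUNDS}, this proves the theorem.
\end{proof}

\end{document}
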